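\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\du}{\mathbin{\dot\cup}}
\newcommand{\res}[1]{{\upharpoonright}_{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Scal}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Infinite trees of matroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bowler and Carmesin that a stellar tree of presentations over any field, together with a Borel set of ends, gives rise to a matroid.
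\end{abstract}

\section{Introduction}

The axioms of Bruhn, Diestel, Kriesell, Pendavingh and Wollan \cite{axioms} allow a matroid to have both infinite circuits and infinite cocircuits. Many such matroids come from graphs. Given a locally finite graph and a Borel set $\Psi$ of its ends, Bowler and Carmesin \cite{BC:games} showed that the topological circles using no end outside $\Psi$ give the circuits of a matroid. Their method was to glue finite represented matroids together along a tree. The same kind of gluing is used to recover a tame matroid from its decomposition along 2-separations \cite{BC:ubiquity}.

In \cite{BC:trees} they allowed the pieces and the field to be infinite. The pieces are now \emph{presentations}, which are certain pairs of orthogonal vector spaces. A tree of presentations is \emph{stellar} if each piece yields a matroid whenever finite presentations are glued to it in place of its neighbours. The precise definitions are in Sections \ref{pres} and \ref{trees}.

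\begin{thm}[{\cite[Theorems 1.3 and 8.3]{BC:trees}}]\label{main}
For every stellar tree $\Tcal$ of presentations over a field $k$ and every Borel set $\Psi$ of its ends, the glued pair $\Pi_\Psi(\Tcal)$ is a presentation and presents a matroid. In particular, the $\Psi$-circuits of $\Tcal$ are the circuits of a matroid.
\end{thm}

Carmesin \cite{C:top} used this theorem to construct topological cycle matroids of arbitrary graphs. Our aim is to give it a simpler proof. Apart from basic facts about matroids, we assume only K\"onig's Infinity Lemma and Borel determinacy, on both of which the original proof also depends.

\vspace{0.3cm}

There are two main things to verify: the orthogonality axiom (O2) and the maximality axiom (IM). In \cite{BC:trees}, (O2) is proved with two games, for the players Sarah and Colin. A winning strategy for Colin is transferred from the first game to the second. The winner's strategy is then replaced by a `reduced' one, whose plays stay in a subtree with the right ends, and this is turned into a vector or covector. Two of these steps rely on arguments from \cite{BC:games}. A shorter route is given in \cite[Section 3]{BC:trees}, but only for locally finite graphs.

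We use just the first game, and we never modify a strategy. The point is that a vector can be built from a strategy while consulting only finitely many plays at each node, these plays being chosen as the construction proceeds. One lemma to this effect serves both players.

The proof of (IM) in \cite{BC:trees} uses minors of trees of presentations, one-element extensions, the axiom (O3) and connected components. Its recursion maintains eight conditions, and at each node takes account of the whole tree. We keep track instead of the union $\cyc(B)$ of those supports of vectors that are included in the set $B$ under construction, and of its dual. One step at the root ensures that any unwanted element of $\cyc(B)$ comes from a vector within a single branch. We then repeat this step in each branch, forgetting the rest of the tree. An unwanted element would have to lie in branches starting arbitrarily far from the root, so there is none.

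Several ingredients are due to Bowler and Carmesin. The game, and the idea of building a vector from Sarah's strategy, come from \cite{BC:games}. From \cite{BC:trees} we take the orthogonality argument, the use of K\"onig's Lemma to control ends, and the plan of replacing branches by finite presentations and afterwards shrinking the sets chosen in them. We prove all that we need of these, and give references where they occur.

Section \ref{prelims} states the results we assume. Section \ref{pres} contains two lemmas on single presentations, and Section \ref{trees} describes the gluing. We prove (O2) in Section \ref{O2} and finish the proof of Theorem \ref{main} in Section \ref{IM}.

\section{Preliminaries}\label{prelims}

We work in ZFC and follow \cite{Diestel} for graphs and \cite{axioms} for matroids. Thus a \emph{matroid} on a set $E$ is given by a collection of \emph{independent} subsets of $E$ such that:
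\begin{itemize}
\item[(I1)] The empty set is independent.
\item[(I2)] Subsets of independent sets are independent.
\item[(I3)] If $I$ is independent but not maximal, and $I'$ is a maximal independent set, then $I+e$ is independent for some $e\in I'\sm I$.
\item[(IM)] For each $Z\se E$, every independent subset of $Z$ extends to a maximal independent subset of $Z$.
\end{itemize}
Bases are maximal independent sets, circuits are minimal dependent sets, and cocircuits are minimal sets meeting every base. We need one standard fact about minors. If $B_0$ is a base of $M/X\sm Y$ and $B=X\cup B_0$, then each $e\notin B\cup Y$ lies in a circuit of $M$ included in $B+e$. Dually, each $e\in B_0$ lies in a cocircuit of $M$ included in $(E\sm B)+e$.

An \emph{end} of a tree $T$ is a class of rays, two rays being equivalent if they share a tail. The sets consisting of all ends on one side of an edge generate the topology on the ends. If $T$ is rooted, $T_t$ denotes the subtree formed by $t$ and its descendants, and the \emph{depth} of $t$ is its distance from the root.

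\begin{lem}[K\"onig, see \cite{Diestel}]\label{konig}
Every infinite locally finite rooted tree has a ray starting at its root.
\end{lem}

In our games two players alternately choose moves from a set $A$, subject to rules depending on the play so far. A player with no legal move loses. An infinite play is won by the first player just when it lies in a given set $\Phi$. The infinite plays are topologised as a subspace of $A^{\mathbb N}$, where $A$ is discrete and may have any cardinality.

\begin{thm}[{Martin \cite{Martin}, see \cite[Theorem 20.5]{Kechris}}]\label{martin}
If $\Phi$ is Borel, then one of the players has a winning strategy.
\end{thm}

This is often stated for games in which a move is always available. To obtain the form above, allow all moves and let the first player to break a rule lose; the winning set remains Borel.

\section{Presentations}\label{pres}

From now on $k$ is a fixed field. The \emph{support} $\supp(v)$ of $v\in k^E$ is the set on which $v$ is nonzero, and $v$ is \emph{supported in} $S$ if $\supp(v)\se S$. We extend functions by zero whenever convenient, and write $\one_e$ for the unit vector at $e$. We say that $v$ and $w$ are \emph{orthogonal}, written $v\perp w$, if their supports have finite intersection and $\sum_e v(e)w(e)=0$.

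\begin{dfn}[\cite{BC:trees}]
A \emph{presentation} on $E$ is a pair $\Pi=(V,W)$ of subspaces of $k^E$, whose elements are called \emph{vectors} and \emph{covectors} respectively, such that every vector is orthogonal to every covector and the following holds.
\begin{itemize}
\item[(O2)] Whenever $E=P\du Q\du\{e\}$, there is a vector $v$ with $e\in\supp(v)\se P+e$ or a covector $w$ with $e\in\supp(w)\se Q+e$.
\end{itemize}
It \emph{presents} a matroid if the minimal nonempty supports of vectors and of covectors are, respectively, the circuits and the cocircuits of that matroid.
\end{dfn}

If $E$ is finite, then $(U,U^\perp)$ is a presentation for every subspace $U$ of $k^E$. Indeed, if the first alternative in (O2) fails then $\one_e\notin U+k^P$, so some $w\in(U+k^P)^\perp$ has $w(e)\neq0$.

For $S\se E$, let $\cyc(S)$ be the union of the supports of all vectors supported in $S$. Define $\cyc^*(S)$ in the same way using covectors. Note that for $X\se B$, the equation $\cyc(B)=\cyc(X)$ says that every vector supported in $B$ is supported in $X$. We shall verify (IM) in the following self-dual form, in which no independence is required of $X$ or $Y$.

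\begin{lem}\label{criterion}
A presentation on $E$ presents a matroid if and only if it satisfies:
\begin{itemize}
\item[\rm(B)] For all disjoint $X,Y\se E$ there is a partition $E=B\du B^*$ with $X\se B$, $Y\se B^*$, $\cyc(B)=\cyc(X)$ and $\cyc^*(B^*)=\cyc^*(Y)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that it presents $M$. Let $B$ be the union of $X$ and a base of $M/X\sm Y$, and let $B^*=E\sm B$. For each $e\in B\sm X$ some cocircuit meets $B$ precisely in $e$. By orthogonality, every vector supported in $B$ vanishes at $e$. So $\cyc(B)=\cyc(X)$, and dually $\cyc^*(B^*)=\cyc^*(Y)$.

Now assume (B), and call $I$ independent if $\cyc(I)=\emptyset$. Then (I1) and (I2) are clear. If $I$ is independent and $e\notin I$, then by (O2) and orthogonality $I+e$ is independent just when some covector vanishes on $I$ but not at $e$. Hence:
\begin{itemize}
\item[$(*)$] An independent subset $I$ of $Z$ is maximal in $Z$ if and only if every covector vanishing on $I$ vanishes on $Z$.
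\end{itemize}
To extend $I$ to a maximal independent subset of $Z$, apply (B) with $X=I$ and $Y=E\sm Z$. The resulting set $B$ is independent, and is maximal in $Z$ by $(*)$. This proves (IM). For $I$ and $I'$ as in (I3), $(*)$ gives a nonzero covector vanishing on $I$, and shows that it is nonzero at some $e\in I'$. Then $I+e$ is independent.

So we have a matroid, whose circuits are the minimal nonempty supports of vectors. By $(*)$, the support of a nonzero covector meets every base. Conversely, let $D$ meet every base, and let $I$ be a maximal independent subset of $E\sm D$. As $I$ is not a base, some nonzero covector vanishes on $I$, and hence on $E\sm D$. Thus the cocircuits are the minimal nonempty supports of covectors.
\end{proof}

Next consider a presentation on $F\du G$, where $F$ is finite. The \emph{trace} on $F$ of a set $S\se G$ is the subspace
\[
\tr(S)=\{v\res F \mid v\text{ is a vector supported in }F\cup S\}
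\]
of $k^F$. Define $\tr^*(S)$ in the same way using covectors. The three parts of the next lemma are variants of Lemma 5.4, Lemma 8.1 and Corollary 5.10 of \cite{BC:trees}.

\begin{lem}\label{traces}
The following statements and their duals hold.
\begin{enumerate}[\rm(i)]
\item If $G=P\du Q$, then $\tr(P)$ and $\tr^*(Q)$ are orthogonal complements in $k^F$.
\item For disjoint $X,Y\se G$ there is a partition $G=P\du K\du Q$ with $K$ finite, $X\se P$, $Y\se Q$, $\tr(P)=\tr(X)$ and $\tr^*(Q)=\tr^*(Y)$.
\item For $X\se Z\se G$ there is a set $X'$ with $X\se X'\se Z$, $\tr(X')=\tr(Z)$ and $\cyc(X')=\cyc(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The two spaces are clearly orthogonal. Take $I\se F$ maximal such that no nonzero element of $\tr(P)$ is supported in $I$. For each $e\in F\sm I$, some element of $\tr(P)$ has support meeting $F\sm I$ precisely in $e$. For each $e\in I$, applying (O2) to $P\cup(I-e)$ and $Q\cup(F\sm I)$ gives an element of $\tr^*(Q)$ whose support meets $I$ precisely in $e$. So the dimensions add up to at least $|F|$.

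(ii) Choose finitely many vectors vanishing on $Y$ whose restrictions to $F$ span $\tr(G\sm Y)$, and let $C$ be the part of $G$ covered by their supports. Then $C\se G\sm Y$ and $\tr(C)=\tr(G\sm Y)$. Dually, use finitely many covectors to obtain $D\se G\sm X$ with $\tr^*(D)=\tr^*(G\sm X)$. By orthogonality, $K=C\cap D$ is finite. Put $P=X\cup(C\sm D)$ and $Q=G\sm(X\cup C)$. As $P$ avoids $D$, part (i) gives
\[
\tr(X)\se\tr(P)\se\tr^*(D)^\perp=\tr^*(G\sm X)^\perp=\tr(X).
\]
As $Q$ includes $Y$ and avoids $C$, we likewise get $\tr^*(Q)=\tr^*(Y)$.

(iii) As in (ii), choose $C\se Z$ with $\tr(C)=\tr(Z)$ that is covered by finitely many supports of vectors. Consider the sets $S$ with $X\se S\se X\cup C$ and $\tr(S)=\tr(Z)$, and let $S_0$ be the intersection of a nonempty chain of them. The support of any covector $w$ meets $C$ in a finite set. So if $w$ vanishes on $S_0$ then it vanishes on some member of the chain, whence $w\res F\in\tr(Z)^\perp$. By (i), this shows that $\tr(S_0)=\tr(Z)$.

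By Zorn's Lemma there is therefore a minimal such set $X'$. Suppose that a vector $v$ supported in $X'$ is nonzero at some $e\notin X$. Subtracting multiples of $v$ changes nothing on $F$, so $\tr(X'-e)=\tr(X')$, contrary to minimality. Hence $\cyc(X')=\cyc(X)$.
\end{proof}

\section{Trees of presentations}\label{trees}

We now describe the construction of \cite{BC:trees}.

\begin{dfn}
A \emph{tree of presentations} $\Tcal$ is a tree $T$ with a presentation $\Pi(t)=(V(t),W(t))$ on a set $E(t)$ at each node $t$. For distinct nodes $t$ and $u$, the set $E(tu)=E(t)\cap E(u)$ must be finite, and must be empty unless $t$ and $u$ are adjacent. The elements of the sets $E(tu)$ are \emph{dummy} elements. All other elements of the sets $E(t)$ form the \emph{ground set} $E$ of $\Tcal$.
\end{dfn}

\begin{dfn}
Let $\Psi$ be a set of ends of $T$. A \emph{flow} is a family $x$ of vectors $x_t\in V(t)$, one for each node, such that $x_t\res{E(tu)}=x_u\res{E(tu)}$ for every edge $tu$, and such that $x_t=0$ outside some subtree all of whose ends are in $\Psi$. A \emph{coflow} is a family $y$ of covectors $y_t\in W(t)$ such that $y_t\res{E(tu)}=-y_u\res{E(tu)}$ for every edge $tu$, and such that $y_t=0$ outside some subtree with no end in $\Psi$.

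The \emph{underlying function} of a flow or coflow $x$ is the element of $k^E$ agreeing with each $x_t$ on $E\cap E(t)$. By the \emph{support} of $x$ we mean the support of this function. We say that $x$ \emph{uses} the edge $tu$ if $x_t\res{E(tu)}\neq0$. The \emph{component} of $x$ at $t$ agrees with $x$ on the subtree reachable from $t$ along used edges, and is zero elsewhere. We call $x$ \emph{connected} if it equals one of its components.

The \emph{glued pair} $\Pi_\Psi(\Tcal)$ consists of the two subspaces of $k^E$ spanned by the underlying functions of the connected flows and of the connected coflows. We call their elements vectors and covectors. The \emph{$\Psi$-circuits} are the minimal nonempty supports of vectors.
\end{dfn}

Connected flows and coflows are just the $\Psi$-pre-vectors and $\Psi^\complement$-pre-covectors of \cite{BC:trees}, extended by zero. We admit disconnected ones because the flows then form a vector space, as do the coflows: a ray in the union of two subtrees and a path joining them has a tail in one of the two subtrees.

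\begin{rem}\label{flows}
Every vector of $\Pi_\Psi(\Tcal)$ underlies a flow. Conversely, the component of a flow $x$ at $t$ gives a vector that agrees with $x$ on $E\cap E(t)$ and is supported in the support of $x$. So we may use flows in place of vectors in (O2), in the definition of $\cyc$, and in the definition of traces on a finite subset of $E\cap E(t)$. The same goes for coflows and covectors. We do so without further comment.
\end{rem}

Multiplying by $-1$ at all nodes in one bipartition class of $T$ removes the minus sign from the definition of coflows, and changes no supports. Our arguments about flows thus have duals for coflows, in which $V(t)$ is exchanged with $W(t)$ and $\Psi$ with its complement.

\begin{dfn}
A \emph{star at} a node $t$ is a tree of presentations on $t$ and its neighbours which has $\Pi(t)$ at $t$, and at each neighbour $u$ has some presentation on a finite set meeting $E(t)$ in $E(tu)$. We call $\Tcal$ \emph{stellar} if for every star $\Scal$ at any node, $\Pi_\emptyset(\Scal)$ is a presentation and presents a matroid.\footnote{In \cite{BC:trees} the leaves are indexed by the sets $E(tu)$ rather than by the neighbours $u$. This matters only where $E(tu)=\emptyset$, and such leaves can be omitted from every star we use.}
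\end{dfn}

The next lemma follows \cite[Example 6.4, Lemma 6.6 and Remark 6.8]{BC:trees}.

\begin{lem}\label{orth}
If $\Tcal$ is stellar, then every vector of $\Pi_\Psi(\Tcal)$ is orthogonal to every covector.
\end{lem}

\begin{proof}
It suffices to consider a connected flow $x$ and a connected coflow $y$. Each is a component, and so comes with a subtree whose edges are precisely those it uses. Let $S$ be the intersection of these two subtrees. It has no ray, since the end of such a ray would be both in $\Psi$ and outside it.

To see that each node $t$ of $S$ has finite degree in $S$, form a star at $t$ as follows. At the neighbour $u$, take the ground set $E(tu)\cup\{g_u,h_u\}$ with new elements $g_u$ and $h_u$, and the presentation $(\langle a_u\rangle,\langle a_u\rangle^\perp)$, where $a_u=x_t\res{E(tu)}+\one_{g_u}+\one_{h_u}$. For a suitable scalar $\lambda_u$, it has the covector $b_u=-y_t\res{E(tu)}+\one_{g_u}+\lambda_u\one_{h_u}$. Now $x_t$ and the $a_u$ form a flow of the star, and $y_t$ and the $b_u$ form a coflow. Their components at $t$ are both nonzero at $g_u$ whenever $tu$ is an edge of $S$. Their underlying functions are orthogonal by stellarity, so there are only finitely many such $u$.

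By Lemma \ref{konig}, $S$ is finite. Add up the equations $\sum_{e\in E(t)}x_t(e)y_t(e)=0$ over the nodes $t$ of $S$. There are finitely many nonzero terms, and those coming from dummy elements cancel in pairs. What remains says that the underlying functions of $x$ and $y$ are orthogonal.
\end{proof}

Now let $T$ have a root $r$. For a node $t\neq r$ with parent $s$, write $F_t=E(st)$. The \emph{branch} $\Tcal_t$ is the restriction of $\Tcal$ to $T_t$. Its ground set is $F_t\du G_t$, where $G_t$ consists of the elements of $E$ at nodes of $T_t$. We always glue $\Tcal_t$ using those of its ends that lie in $\Psi$; they form a Borel set if $\Psi$ is Borel.

\begin{rem}\label{branchflows}
A flow of $\Tcal$ is the same thing as a vector $v\in V(r)$ together with, for each child $u$ of $r$, a flow of $\Tcal_u$ agreeing with $v$ on $F_u$. Indeed, if we take one subtree in each $T_u$ and join them all to $r$ by paths, then every ray of the resulting tree has a tail in one of those subtrees.
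\end{rem}

\begin{lem}\label{branch}
Every branch of a stellar tree of presentations is stellar.
\end{lem}

\begin{proof}
In $\Tcal_t$, only the stars at $t$ need to be checked. Given one, add a leaf on the union of $F_t$ and a new copy $F'$ of $F_t$, with vectors $(a,a)$ and covectors $(-a,a)$ for $a\in k^{F_t}$. This gives a star at $t$ in $\Tcal$. Its glued pair is that of the given star, with $F_t$ renamed as $F'$.
\end{proof}

\section{(O2) for trees of presentations}\label{O2}

The following lemma will be applied to the tree of plays of a winning strategy. We continue to assume that $T$ has a root $r$.

\begin{lem}\label{assemble}
Let $H$ be a tree with root $p_0$, each node $p$ of which is labelled with a node $t_p$ of $T$ and a vector $v_p\in V(t_p)$. Suppose that:
\begin{enumerate}[\rm(1)]
\item $t_{p_0}=r$, and $t_q$ is a child of $t_p$ whenever $q$ is a child of $p$;
\item for every ray $p_0p_1\ldots$ of $H$, the end of $t_{p_0}t_{p_1}\ldots$ is in $\Psi$;
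\item for every $p$ and every child $u$ of $t_p$, the restriction $v_p\res{F_u}$ is in the span of the $v_q\res{F_u}$, where $q$ ranges over the children of $p$ with $t_q=u$.
\end{enumerate}
Then there is a flow $x$ with $x_r=v_{p_0}$ in which each $x_t$ is a linear combination of vectors $v_p$ with $t_p=t$.
\end{lem}

\begin{proof}
We recursively choose finite sets $H_t\se\{p\mid t_p=t\}$ and linear combinations $x_t$ of the $v_p$ with $p\in H_t$. Start with $H_r=\{p_0\}$ and $x_r=v_{p_0}$. If $u$ is a child of $t$, then by (3) we can write
\[
x_t\res{F_u}=\sum_{q\in H_u}\lambda_q\,v_q\res{F_u}
\]
for some finite set $H_u$ of children $q$ of members of $H_t$, all with $t_q=u$. Put $x_u=\sum_{q\in H_u}\lambda_qv_q$.

The nodes $t$ with $H_t\neq\emptyset$ form a subtree containing $r$, outside which $x$ is zero. Along any ray from $r$ in this subtree, the sets $H_t$ are the levels of an infinite locally finite subtree of $H$. By Lemma \ref{konig} and (2), the end of the ray is in $\Psi$. So $x$ is a flow.
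\end{proof}

\begin{prop}\label{ispres}
If $\Tcal$ is stellar and $\Psi$ is Borel, then $\Pi_\Psi(\Tcal)$ is a presentation.
\end{prop}

\begin{proof}
By Lemma \ref{orth}, only (O2) remains. Let $E=P\du Q\du\{e\}$. Root $T$ at the node $r$ with $e\in E(r)$, and for this proof put $F_r=\{e\}$.

We use the circuit game of \cite{BC:games,BC:trees}. A \emph{challenge} is a pair $(t,c)$, where $t$ is a node and $c\in k^{F_t}$. Play starts from the challenge $(r,\one_e)$. Sarah must answer a challenge $(t,c)$ with some $v\in V(t)$ that vanishes on $Q$ and satisfies $v\not\perp c$. Colin must then reply with a challenge $(u,c')$ such that $u$ is a child of $t$ and $v\not\perp c'$. An infinite play follows a ray of $T$, and Sarah wins it if the end of this ray is in $\Psi$. This end depends continuously on the play, so by Theorem \ref{martin} one of the players has a winning strategy.

\emph{Suppose that Sarah has one.} Let $H$ be the tree of finite plays according to it that end with a move of hers. For such a play $p$, let $t_p$ be the node of the last challenge and $v_p$ her answer. Conditions (1) and (2) of Lemma \ref{assemble} are clear. If (3) failed for $p$ and $u$, some $c\in k^{F_u}$ would be orthogonal to all the $v_q$ in (3) but not to $v_p$. But then Colin could play $(u,c)$ after $p$, and Sarah's answer would be one of these $v_q$, which is impossible. So the lemma applies, and gives a flow that vanishes on $Q$ but not at $e$.

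\emph{Suppose that Colin has one.} Let $H$ be the tree of finite plays according to it that end with a challenge, rooted at the initial challenge. Consider such a play $p$, ending with $(t,c)$, and put $t_p=t$. For each child $u$ of $t$, let $L_u\se k^{F_u}$ be spanned by those $c'$ for which $(u,c')$ is Colin's reply to some legal move of Sarah after $p$. We claim that there is some $w_p\in W(t)$ vanishing on $P$ such that
\[
w_p\res{F_t}=c\qquad\text{and}\qquad w_p\res{F_u}\in L_u\ \text{ for every child $u$ of $t$}
\]
(compare \cite[Lemma 6.10]{BC:trees}).

Form a star with centre $\Pi(t)$ by placing the presentation $(L_u^\perp,L_u)$ on $F_u$ at each child $u$. By stellarity and Lemma \ref{branch}, its glued pair is a presentation on $F_t\du((P\cup Q)\cap E(t))$. Let $v$ be the vector at $t$ of a flow of this star that vanishes on $Q$. Then $v$ is orthogonal to every $L_u$. Hence $v\perp c$, for otherwise Sarah could play $v$ after $p$, and Colin's reply would give an element of some $L_u$ not orthogonal to $v$. Taking traces on $F_t$ in the star, Lemma \ref{traces}(i) now gives
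\[
c\in\tr(P\cap E(t))^\perp=\tr^*(Q\cap E(t)).
\]
A coflow witnessing this has the required $w_p$ as its covector at $t$.

By its definition, $L_u$ is spanned by the $w_q\res{F_u}$ for the children $q$ of $p$ with $t_q=u$. So the dual of Lemma \ref{assemble} applies to the $w_p$, and gives a coflow that vanishes on $P$ but not at $e$.
\end{proof}

\section{(IM) for trees of presentations}\label{IM}

Let $\Tcal$ be stellar and $\Psi$ Borel, and choose any root $r$. It remains to verify (B) for $\Pi_\Psi(\Tcal)$. For each $t\neq r$, the glued pair $\Pi_t$ of the branch $\Tcal_t$ is a presentation on $F_t\du G_t$, by Lemma \ref{branch} and Proposition \ref{ispres}. For any set $S$, we write $\cyc_t(S)$ and $\tr_t(S)$ for $\cyc(S\cap G_t)$ and $\tr(S\cap G_t)$ evaluated in $\Pi_t$, with traces taken on $F_t$. We use $\cyc_t^*$ and $\tr_t^*$ similarly.

The construction in the next lemma is modelled on \cite[Lemma 8.2]{BC:trees}, but its hypotheses and conclusion are different.

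\begin{lem}\label{step}
Let $R=E\cap E(r)$. Any disjoint $X,Y\se E$ extend to disjoint sets $X',Y'\se E$ that together cover $R$ and satisfy the following, where $u$ ranges over the children of $r$:
\begin{enumerate}[\rm(a)]
\item $\cyc_u(X')\se\cyc(X)$ for every $u$;
\item if $X\se B\se E\sm Y'$, then $\cyc(B)\se\cyc(X)\cup\bigcup_u\cyc_u(B)$;
\item the duals of {\rm(a)} and {\rm(b)} hold, with $\cyc^*$ in place of $\cyc$ and with $X,X'$ exchanged with $Y,Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $u$, apply Lemma \ref{traces}(ii) in $\Pi_u$ to $X\cap G_u$ and $Y\cap G_u$, obtaining $G_u=P_u\du K_u\du Q_u$. Restrict to the finite set $F_u\cup K_u$ the vectors of $\Pi_u$ vanishing on $Q_u$ and the covectors vanishing on $P_u$. By Lemma \ref{traces}(i) the two resulting spaces are orthogonal complements, so they form a presentation $\Lambda_u$.

The star at $r$ with leaves $\Lambda_u$ has ground set $R\cup\bigcup_uK_u$. By stellarity and Lemma \ref{criterion}, this set has a partition $J\du J^*$ with $X\cap R\se J$ and $Y\cap R\se J^*$ such that:
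\begin{itemize}
\item[$(\dagger)$] Every flow of the star supported in $J$ is supported in $X\cap R$, and every coflow of the star supported in $J^*$ is supported in $Y\cap R$.
\end{itemize}
The sets $Z=J\cup\bigcup_uP_u$ and $Z^*=J^*\cup\bigcup_uQ_u$ partition $E$, and include $X$ and $Y$ respectively. Shrink them within each $G_u$ by Lemma \ref{traces}(iii) and its dual, leaving them unchanged on $R$. This gives $X\se X'\se Z$ and $Y\se Y'\se Z^*$ such that, for all $u$,
\begin{align*}
\tr_u(X')&=\tr_u(Z), & \cyc_u(X')&=\cyc_u(X),\\
\tr^*_u(Y')&=\tr^*_u(Z^*), & \cyc^*_u(Y')&=\cyc^*_u(Y).
\end{align*}
The construction is self-dual, so it suffices to prove (a) and (b). A flow of $\Tcal_u$ vanishing on $F_u$ extends by zero to a flow of $\Tcal$. Thus $\cyc_u(X)\se\cyc(X)$, which proves (a).

For (b), let $x$ be a flow of $\Tcal$ supported in $B$. By Lemma \ref{traces}(i), for each $u$ we have
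\[
x_r\res{F_u}\in\tr_u(E\sm Y')=\tr_u^*(Y')^\perp=\tr_u^*(Z^*)^\perp=\tr_u(Z).
\]
So $x_r\res{F_u}$ extends to a vector of $\Lambda_u$ supported in $F_u\cup(J\cap K_u)$. Since $B\cap R\se J$, these vectors together with $x_r$ form a flow of the star supported in $J$. By $(\dagger)$, this flow vanishes on $R\sm X$ and on every $K_u$. Hence $x_r$ vanishes on $R\sm X$, and
\[
x_r\res{F_u}\in\tr_u(P_u)=\tr_u(X)\quad\text{for every }u.
\]
By Remark \ref{branchflows}, there is therefore a flow $x'$ of $\Tcal$ supported in $X$ with $x'_r=x_r$. The flow $x-x'$ is zero at $r$, so its restriction to each $\Tcal_u$ is a flow supported in $B\cap G_u$. Thus $x=x'+(x-x')$ is supported in $\cyc(X)\cup\bigcup_u\cyc_u(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{ispres} and Lemma \ref{criterion}, it suffices to prove (B). Let $X,Y\se E$ be disjoint. Write $\Tcal_r=\Tcal$, $G_r=E$ and $\cyc_r=\cyc$.

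We define disjoint sets $X_t,Y_t\se G_t$ by recursion on the depth of $t$, starting from $X_r=X$ and $Y_r=Y$. Given $X_t$ and $Y_t$, apply Lemma \ref{step} to them in the stellar tree $\Tcal_t$, rooted at $t$, to obtain $X'_t$ and $Y'_t$. For each child $u$ of $t$, put $X_u=X'_t\cap G_u$ and $Y_u=Y'_t\cap G_u$. Finally, let
\[
B=E\cap\bigcup_tX'_t\qquad\text{and}\qquad B^*=E\cap\bigcup_tY'_t.
\]
An element of $E\cap E(s)$ is considered only at the nodes on the path from $r$ to $s$. It is assigned to a side at $s$ at the latest, and once assigned it stays on that side. So $B$ and $B^*$ partition $E$, and they include $X$ and $Y$ respectively.

By (a) and induction on the depth, $\cyc_t(X_t)\se\cyc(X)$ for every $t$. The set $B\cap G_t$ includes $X_t$ and avoids $Y'_t$, so (b) gives
\[
\cyc_t(B)\se\cyc(X)\cup\bigcup_{u\text{ a child of }t}\cyc_u(B).
\]
Iterating this from the root, we find for every $n$ that
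\[
\cyc(B)\se\cyc(X)\cup\bigcup_{u\text{ of depth }n}G_u.
\]
An element of $E\cap E(s)$ lies in none of these sets $G_u$ once $n$ exceeds the depth of $s$. Hence $\cyc(B)=\cyc(X)$. Dually, (c) gives $\cyc^*(B^*)=\cyc^*(Y)$, and (B) follows.
\end{proof}

\end{document}
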